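\documentclass{amsart}

\usepackage{amsmath,amssymb,url}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{thm}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Torsion On CM Abelian Varieties Of Large Dimension}
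\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(g,d)$ be the largest prime order of a rational point on an abelian variety with complex multiplication (CM) of dimension at most $g$ over a number field of degree at most $d$. The bounds of \cite{Si88}, \cite{CX08} and \cite{GR18} grow at least exponentially with $g$. We prove that $P(g,1) \sim e^{\gamma} g \log\log g$. For every $g$ we also give a bound on $P(g,d)$ that holds for all $d$ and is attained for infinitely many. As for points of composite order, we show that over $\Q$ the logarithm of the largest order has order of magnitude $\sqrt{g \log g}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Asymptotics of torsion primes of abelian varieties}
Let $A_{/F}$ be an abelian variety of dimension $g$ over a number field of degree $d$. The strong torsion conjecture asserts that $\# A(F)[\tors]$ is bounded in terms of $g$ and $d$. Weil restriction produces an abelian variety of dimension $gd$ over $\Q$ with the same rational points, so the conjecture is equivalent to its special case $d = 1$, taken in all dimensions. One would therefore like to know how the bound depends on the dimension.

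We say that $A$ has \textbf{complex multiplication (CM)} if $\End(A_{\OQ}) \otimes \Q$ contains a commutative semisimple algebra of dimension $2g$. We do not assume that $A$ is simple or that its endomorphisms are defined over $F$, so this class is closed under Weil restriction. For $g,d \in \Z^+$, put
\[ P(g,d) = \sup \{ \ell \text{ prime} : \ell \mid \# A(F)[\tors] \}, \]
where $[F:\Q] \leq d$ and $A_{/F}$ is a CM abelian variety of dimension at most $g$.

In dimension one, Olson \cite{Ol74} showed that $P(1,1) = 3$, and the results of \cite{CCS13} give $P(1,d) \sim 3d$. In higher dimension, the strong torsion conjecture in the CM case is a theorem of Silverberg \cite{Si88,Si92}. Gaudron and R\'emond \cite{GR18} sharpened her estimates: the order $N$ of a rational point satisfies
\begin{equation}\label{GREQ}
\varphi(N) \leq c(g)\, d,
\end{equation}
where $c(g)$ is explicit and grows at least exponentially. Since CM abelian varieties have potentially good reduction everywhere, the local bounds of Clark and Xarles \cite{CX08} apply as well, and give
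\[ P(g,1) \leq (1+\sqrt{2})^{2g}. \]
We know of no earlier bound that is polynomial in $g$.

The classical examples are much smaller. For an odd prime $\ell$, let $J_\ell$ be the Jacobian of the curve $y^2 = x^{\ell}+1$ over $\Q$. It has dimension $\frac{\ell-1}{2}$ and CM by $\Q(\mu_\ell)$, and the class of $(0,1)-\infty$ has order $\ell$. Hence $P(g,1) \geq (2+o(1))g$.

Our main result closes this gap.

\begin{thm}\label{MAINTHM}
$\displaystyle \lim_{g \to \infty} \frac{P(g,1)}{g \log\log g} = e^{\gamma}$.
\end{thm}

\noindent
Here $\gamma$ is the Euler--Mascheroni constant. Theorem \ref{MAINTHM} is derived in \S1.4 from the more precise statements that follow.

\subsection{Refinements I}
For $x \geq 1$, let $w(x)$ be the largest integer $m$ with $\varphi(m) \leq x$. Thus $w(2) = 6$, $w(4) = 12$, $w(6) = 18$ and $w(8) = 30$. Our upper bounds hold for all $g$ and $d$ and involve no unspecified constants.

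\begin{thm}\label{UPPERTHM}
Let $A$ be a CM abelian variety of dimension $g$ over a number field $F$ of degree $d$, and let $\ell$ be a prime dividing $\# A(F)[\tors]$.
\begin{enumerate}
\item[a)] We have $\varphi(\ell-1) \leq gd$.
\item[b)] We have $\ell \leq \frac{1}{2} w(2g)\, d + 1$.
\end{enumerate}
\end{thm}

\noindent
The proof of Theorem \ref{UPPERTHM} occupies \S3. The next two results show that both parts are sharp.

\begin{thm}\label{DIMTHM}
Let $\ell$ be an odd prime such that $\ell(\ell-1)$ is divisible by at least one of $3,4,7,11,19,43,67,163$. Then the least dimension of a CM abelian variety over $\Q$ with a rational point of order $\ell$ is exactly $\varphi(\ell-1)$.
\end{thm}

\noindent
The hypothesis holds for every odd prime $\ell \not\equiv 11 \pmod{12}$ and for every odd prime $\ell < 47$.

\begin{thm}\label{DEGTHM}
Let $g \in \Z^+$. Then
\[ P(g,d) = \tfrac{1}{2} w(2g)\, d + 1 \]
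whenever $d$ is even and the right-hand side is prime. There are infinitely many such $d$, and $P(g,d) \sim \frac12 w(2g)\,d$ as $d \to \infty$.
\end{thm}

\noindent
Theorems \ref{DIMTHM} and \ref{DEGTHM} are proved in \S4.

\subsection{Refinements II}
Points of composite order behave differently, because taking products multiplies coprime orders while only adding dimensions. Let $N(g)$ be the largest order of a rational torsion point on a CM abelian variety over $\Q$ of dimension at most $g$. The local bounds of \cite{CX08} give $\log N(g) \ll g$. We show that $\log N(g)$ has the same order of magnitude as the logarithm of Landau's function, the largest order of a permutation of $g$ letters.

\begin{thm}\label{EXPTHM}
There are absolute constants $c_1, c_2 > 0$ such that for all $g \geq 2$:
\begin{enumerate}
\item[a)] $\log N(g) \leq c_1 \sqrt{g \log g}$;
\item[b)] $\log N(g) \geq c_2 \sqrt{g \log g}$.
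\end{enumerate}
\end{thm}

\noindent
This is proved in \S5.

\begin{remark}
All of our results are unconditional. Theorem \ref{EXPTHM}a) uses a theorem of Guralnick \cite{Gu00} on permutation groups, which rests on the classification of finite simple groups. The other results do not use it.
\end{remark}

\subsection{Proof of Theorem \ref{MAINTHM}}
By Landau's theorem \cite[Thm. 328]{HW08} we have $\varphi(m) \geq (e^{-\gamma}+o(1))\, m/\log\log m$. So Theorem \ref{UPPERTHM}a) gives
\[ P(g,1) \leq w(g)+1 \leq (e^{\gamma}+o(1))\, g \log\log g. \]
For the reverse inequality, fix $\epsilon \in (0,1)$ and put $x = (1+2\epsilon)^{-1} e^{\gamma} g \log\log g$. When $g$ is large, Proposition \ref{SMALLPHI} below provides a prime $\ell \equiv 1 \pmod 3$ with $\ell > x/(1+\epsilon)$ and
\[ \varphi(\ell-1) \leq (1+\epsilon) e^{-\gamma} \frac{x}{\log\log x} \leq g. \]
By Theorem \ref{DIMTHM} we have $P(g,1) \geq \ell$. Letting $\epsilon \to 0$ finishes the proof.

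\subsection{Complements}
In \S6.1 we explain why Theorem \ref{UPPERTHM} cannot be reached by improving the constant in (\ref{GREQ}). In \S6.2 we list the torsion primes over $\Q$ in every dimension up to $21$. In \S6.3 we bound the full $\ell$-primary torsion subgroup when $\ell$ is odd and unramified in the CM fields.

\section{Bounds on $\varphi(\ell-1)$}
\noindent
We need to know that $\varphi(\ell-1)$ is sometimes as small as Landau's theorem allows, and that it is rarely much smaller than $\ell$. Both facts follow by standard arguments. The letters $p$ and $\ell$ always denote primes.

\begin{prop}\label{SMALLPHI}
Let $\epsilon \in (0,1)$. For all sufficiently large $x$ there is a prime $\ell \equiv 1 \pmod 3$ with
\[ \frac{x}{1+\epsilon} < \ell \leq x \quad \text{and} \quad \varphi(\ell-1) \leq (1+\epsilon) e^{-\gamma} \frac{x}{\log\log x}. \]
\end{prop}
\begin{proof}
We use the following special case of \cite[Thm. 2.1]{AGP94}. Let $\eta > 0$. For all large $x$ there is a set $\mathcal{D}(x)$ of $O_\eta(1)$ integers, each exceeding $\log x$, such that
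\begin{equation}\label{AGPEQ}
\bigg| \sum_{\substack{\ell \leq y \\ \ell \equiv 1 \bmod Q}} \log \ell - \frac{y}{\varphi(Q)} \bigg| \leq \eta \frac{y}{\varphi(Q)}
\end{equation}
whenever $x/2 \leq y \leq x$, $Q \leq x^{1/4}$, and no member of $\mathcal{D}(x)$ divides $Q$.

Put $z = \frac16 \log x$ and $Q_0 = \prod_{p \leq z} p$, so that $Q_0 \leq 4^z \leq x^{1/4}$. For each member of $\mathcal{D}(x)$ dividing $Q_0$, remove its largest prime factor from $Q_0$, and call the result $Q$. Such members are squarefree and exceed $\log x$, so the primes removed tend to infinity with $x$. There are $O_\eta(1)$ of them. Hence $3 \mid Q$ for large $x$, and Mertens' Theorem gives
\[ \frac{\varphi(Q)}{Q} \sim \frac{e^{-\gamma}}{\log z} \sim \frac{e^{-\gamma}}{\log\log x}. \]
Take $\eta$ small in terms of $\epsilon$, and apply (\ref{AGPEQ}) with $y = x$ and $y = x/(1+\epsilon)$. We get a prime $\ell \equiv 1 \pmod Q$ in the required interval, and $\varphi(\ell-1) \leq x \varphi(Q)/Q$.
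\end{proof}

\noindent
For $m \in \Z^+$, put $f(m) = \varphi(m)^3/m^2$.

\begin{lemma}\label{SUMLEMMA}
If $S$ is a set of $k \geq 2$ primes, then $\sum_{\ell \in S} f(\ell-1) \gg k^2 \log k$.
\end{lemma}
\begin{proof}
Write $(m/\varphi(m))^6 = \sum_{a \mid m} b(a)$. The function $b$ is multiplicative and supported on squarefree integers, and $0 \leq b(p) \ll 1/p$. So $b(a) \ll a^{-1/2}$. For $y \geq 2$, the Brun--Titchmarsh inequality gives
\[ \sum_{\ell \leq y} \left( \frac{\ell-1}{\varphi(\ell-1)} \right)^6 \ll \frac{y}{\log y} \sum_{a \leq \sqrt{y}} \frac{b(a)}{\varphi(a)} + y \sum_{a > \sqrt{y}} \frac{b(a)}{a} \ll \frac{y}{\log y}. \]
Let $x \geq 2$ and $j \geq 0$. If $2^j x < \ell \leq 2^{j+1}x$ and $f(\ell-1) \leq x$, then $\ell$ contributes at least $4^{j-1}$ to this sum. So there are $O(2^{-j} x/\log x)$ such primes. Summing over $j$ and including the primes up to $x$, we find
\[ \# \{ \ell : f(\ell-1) \leq x \} \ll x/\log x. \]
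Thus for a small enough constant $c>0$ and all large $k$, at least half of the primes in $S$ satisfy $f(\ell-1) > ck\log k$. Bounded $k$ cause no trouble, since $\inf f > 0$.
\end{proof}

\section{Proof of Theorem \ref{UPPERTHM}}
\noindent
We will reduce modulo a supersingular prime supplied by the Chebotarev Density Theorem. For elliptic curves this is a familiar device; see \cite{Ol74,PY01}. In large dimension two things need care. First, we cannot afford to make all endomorphisms rational, since that may take an extension of degree $g!$. Second, the reflex field may have a large intersection with $\Q(\mu_\ell)$, which restricts the residues modulo $\ell$ of the supersingular primes. We make only the center of one isotypic component rational, and we recover the cost of doing so from the multiplicity of a Frobenius eigenvalue.

\subsection{Preliminaries}
Number fields are subfields of $\OQ \subset \C$, and $\Gamma_F = \Gal(\OQ/F)$. For a finite-dimensional representation $U$ of $\Gamma_F$ in characteristic $\ell$, let $\kappa_F(U)$ be the number of trivial composition factors of $U$. This is unchanged by extension of scalars. For an $\ell$-adic representation we define $\kappa_F$ by reducing a stable lattice; by the Brauer--Nesbitt Theorem the choice of lattice is immaterial. For an abelian variety $A_{/F}$ we put
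\[ \kappa_F(A) = \kappa_F(V_\ell A) = \kappa_F(A[\ell]). \]
This number is invariant under isogeny and additive in products. It is positive if $A(F)$ has a point of order $\ell$.

We use the following facts from CM theory; see \cite[\S\S 5--8]{Sh98}. A simple CM abelian variety $B_0$ over $\OQ$ of dimension $g_0$ has as endomorphism algebra a CM field $E$ of degree $2g_0$. The characters of $E$ on the tangent space form a primitive CM type $\Sigma$, and $(E,\Sigma)$ determines $B_0$ up to isogeny. The \textbf{reflex field} $K$ is defined by
\[ \Gamma_K = \{ \sigma \in \Gamma_\Q : \sigma \Sigma = \Sigma \}. \]
It is a CM field contained in the Galois closure of $E$, and the degree of that closure divides $2^{g_0} g_0!$.

Let $A_{/F}$ be an $F$-simple CM abelian variety. The isotypic components of $A_{\OQ}$ are abelian subvarieties, and $\Gamma_F$ permutes them transitively because $A$ is $F$-simple. Fix one of them, $B$, and let $\Gamma_{F_0}$ be its stabilizer. Then
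\begin{equation}\label{DIMEQ}
\dim A = [F_0:F] \dim B.
\end{equation}
The variety $B$ is isogenous to a power of a simple $B_0$ with data $(E,\Sigma,K)$ as above, and $E$ is the center of $\End(B) \otimes \Q$. Put $L = FK$, and let $M$ be the Galois closure of $K/\Q$.

\begin{lemma}\label{INDLEMMA}
With this notation:
\begin{enumerate}
\item[a)] The kernel of the action of $\Gamma_{F_0}$ on $E$ is $\Gamma_L$. In particular, $L$ is a Galois extension of $F_0$.
\item[b)] There is a representation $W$ of $\Gamma_L$ over $\OQ_\ell$ with
\[ V_\ell B \otimes \OQ_\ell \cong \Ind_{\Gamma_L}^{\Gamma_{F_0}} W, \qquad V_\ell A \otimes \OQ_\ell \cong \Ind_{\Gamma_L}^{\Gamma_F} W. \]
\item[c)] If $\ell \nmid [M:\Q]$, then $\kappa_L(B) = [L:F_0]\, \kappa_F(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) For $\sigma \in \Gamma_F$, transport of structure gives an action of $E$ on $\sigma B$ whose tangent characters are the elements of $\sigma\Sigma$. So if $\sigma$ preserves $B$ and acts trivially on $E$, then $\sigma \in \Gamma_K$. Conversely, suppose $\sigma\Sigma = \Sigma$. Then $\sigma B_0$ is isogenous to $B_0$, so $\sigma B = B$. The automorphism of $E$ induced by $\sigma$ preserves $\Sigma$, and is therefore trivial because $\Sigma$ is primitive.

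b) Decompose $V_\ell B \otimes \OQ_\ell$ into eigenspaces indexed by the embeddings $E \to \OQ_\ell$. By part a), each eigenspace is stable under $\Gamma_L$, and $\Gal(L/F_0) \subset \Aut(E)$ permutes them freely. Let $W$ be the sum of one eigenspace from each orbit. This gives the first isomorphism. The second follows because $V_\ell A$ is the direct sum of the conjugates of $V_\ell B$.

c) As $\Gamma_L$ is normal in $\Gamma_{F_0}$, the restriction of $V_\ell B \otimes \OQ_\ell$ to $\Gamma_L$ is a sum of $[L:F_0]$ conjugates of $W$. So $\kappa_L(B) = [L:F_0]\, \kappa_L(W)$, and we must show that $\kappa_F(A) = \kappa_L(W)$. It suffices to prove that
\begin{equation}\label{KAPPAEQ}
\kappa_F(\Ind_{\Gamma_L}^{\Gamma_F} U) = \kappa_L(U)
\end{equation}
for every irreducible representation $U$ of $\Gamma_L$ over $\overline{\F}_\ell$.

The group $\Gamma_{FM}$ is normal in $\Gamma_F$ and lies in $\Gamma_L$. By Clifford's Theorem, either it acts trivially on $U$ or $\kappa_{FM}(U) = 0$. In the second case $\kappa_{FM}(\Ind U) = 0$ too, and both sides of (\ref{KAPPAEQ}) vanish. In the first case $\Ind U$ is a representation of $\Gal(FM/F)$, whose order is prime to $\ell$. Then $\Ind U$ is semisimple, and (\ref{KAPPAEQ}) is Frobenius reciprocity.
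\end{proof}

\begin{lemma}\label{SSLEMMA}
Let $L' \supset L$ be a number field, and let $\PP$ be a place of $\OQ$ above a prime $p \neq \ell$ that is unramified in $L'$. Suppose that a Frobenius element at $\PP$ acts on $K$ as complex conjugation, and that $B$ has good reduction at the prime $\qq$ of $L'$ below $\PP$. Then $\qq$ has norm $p^{2k}$ with $1 \leq k \leq [L':K]$, and the characteristic polynomial of $p^{-k} \Frob_\qq$ on $V_\ell B$ is a product of cyclotomic polynomials.
\end{lemma}
\begin{proof}
The prime $\pp$ of $K$ below $\PP$ has norm $p^2$ and satisfies $\overline{\pp} = \pp$. This gives the first assertion.

Choose a number field containing $L'$ over which $B$ is isogenous to a power of an abelian variety with CM by $\OO_E$. By the Shimura--Taniyama formula \cite[\S 13]{Sh98}, the Frobenius endomorphism $\pi \in \OO_E$ of that variety at $\PP$ generates the reflex norm of a power of $\pp$. The reflex norm commutes with complex conjugation, so $\pi/\overline{\pi}$ is a unit. All its conjugates have absolute value $1$, so it is a root of unity.

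Since $\pi\overline{\pi}$ is the size of the residue field, every eigenvalue of $p^{-k}\Frob_\qq$ is a root of unity. The characteristic polynomial has rational coefficients, and the second assertion follows.
\end{proof}

\noindent
Applying Lemma \ref{SSLEMMA} to every isotypic component of every simple factor gives the following statement, which we use in \S5 and \S6.

\begin{cor}\label{SSCOR}
Let $A_{/\Q}$ be any CM abelian variety, and let $M$ be a Galois CM field containing the reflex fields of all simple factors of $A_{\OQ}$. Let $p$ be a prime of good reduction, unramified in $M$, whose Frobenius in $\Gal(M/\Q)$ is complex conjugation. Then the characteristic polynomial of $p^{-1}\Frob_p^2$ on $V_\ell A$ is a product of cyclotomic polynomials, the same for all $\ell \neq p$.
\end{cor}

\noindent
Write $\Phi_j$ for the $j$th cyclotomic polynomial.

\begin{lemma}\label{CYCLEMMA}
Suppose that an element of order $m$ in $\F_\ell^{\times}$ is a root of $\prod_j \Phi_j^{a_j}$ with multiplicity at least $\nu$. Then
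\[ \sum_{i \geq 0} a_{m\ell^i}\, \varphi(m\ell^i) \geq \nu\, \varphi(m). \]
\end{lemma}
\begin{proof}
For $\ell \nmid m'$ we have $\Phi_{m'\ell^i} \equiv \Phi_{m'}^{\varphi(\ell^i)} \pmod{\ell}$. The roots of $\Phi_{m'}$ in $\overline{\F}_\ell$ are simple and have order $m'$. So the multiplicity in question is $\sum_i a_{m\ell^i} \varphi(\ell^i)$. Multiply by $\varphi(m)$.
\end{proof}

\subsection{Completion of the proof}
Both parts of Theorem \ref{UPPERTHM} are clear if $\ell = 2$ or $\ell \leq g$, since $w(2g) \geq 2g$. So suppose that $\ell$ is odd and $\ell > g$. Some $F$-simple isogeny factor of $A$ has $\kappa_F \geq 1$. Replace $A$ by this factor, which has dimension at most $g$, and use the notation of \S3.1. As $[M:\Q]$ divides $2^g g!$, it is prime to $\ell$. By Lemma \ref{INDLEMMA}c),
\begin{equation}\label{MULTEQ}
\kappa_L(B) \geq [L:F_0].
\end{equation}
Put $t = [L:F]$.

\medskip
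\noindent
Step 1: We choose a prime. Let $K^+$ be the maximal real subfield of $K$, and let $\omega\colon \Gamma_\Q \to \F_\ell^{\times}$ be the cyclotomic character. The cyclic group $H = \omega(\Gamma_{K^+})$ has index $e \leq [K^+:\Q]$ in $\F_\ell^\times$. The image of the coset $\Gamma_{K^+} \setminus \Gamma_K$ is either $H$ or the complement of a subgroup of index $2$ in $H$. In both cases it contains a generator of $H$.

By the Chebotarev Density Theorem we may therefore choose $p$ and $\PP$ satisfying the hypotheses of Lemma \ref{SSLEMMA} with $L' = L$, such that $p$ generates $H$. Let $k$ be as in that lemma, and let $m$ be the order of $p^k$ in $\F_\ell^{\times}$. Then $\# H$ divides $km$. Putting $u = ek$, we get
\begin{equation}\label{UEQ}
\ell - 1 \mid mu, \qquad u \leq [K^+:\Q][L:K] = \frac{td}{2}.
\end{equation}

\medskip
\noindent
Step 2: We bound $m$. By (\ref{MULTEQ}), the eigenvalue $1$ of $\Frob_\qq$ on $B[\ell]$ has algebraic multiplicity at least $[L:F_0]$. So modulo $\ell$, the characteristic polynomial of $p^{-k}\Frob_\qq$ has the root $p^{-k}$ with at least this multiplicity. Lemmas \ref{SSLEMMA} and \ref{CYCLEMMA} give $[L:F_0]\, \varphi(m) \leq 2 \dim B$. By (\ref{DIMEQ}),
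\begin{equation}\label{MEQ}
t\, \varphi(m) \leq 2g.
\end{equation}

\medskip
\noindent
Step 3: We eliminate $t$, using the inequality $\varphi(ab) \leq a \varphi(b)$. From (\ref{UEQ}) and (\ref{MEQ}) we get
\[ \varphi(\ell-1) \leq \varphi(mu) \leq u\, \varphi(m) \leq \frac{d}{2}\, t\, \varphi(m) \leq gd, \]
which is part a). Also $\varphi(tm) \leq t \varphi(m) \leq 2g$, so $tm \leq w(2g)$. Hence
\[ \ell - 1 \leq mu \leq \frac{d}{2}\, tm \leq \frac12 w(2g)\, d, \]
which is part b). \qed

\section{Proofs of Theorems \ref{DIMTHM} and \ref{DEGTHM}}
\noindent
Our examples come from twists of powers of CM elliptic curves. The twisting construction is standard; compare \cite{MRS07}.

\begin{lemma}\label{TWISTLEMMA}
Let $w \mid \ell-1$. Let $R \subset \Z[\mu_w]$ be either $\Z$ or the ring of integers of an imaginary quadratic field of class number one. Let $\EE_{/F}$ be a CM elliptic curve on which $R$ acts by $F$-endomorphisms. Suppose that $C \subset \EE[\ell]$ is a subgroup of order $\ell$, stable under $R$ and $\Gamma_F$, and that the character $\theta\colon \Gamma_F \to \F_\ell^\times$ of $C$ satisfies $\theta^w = 1$. Then there is a CM abelian variety over $F$ of dimension $\varphi(w)/\operatorname{rank}_\Z R$ with an $F$-rational point of order $\ell$.
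\end{lemma}
\begin{proof}
The ring $\Z[\mu_w]$ is free over $R$ of rank $a = \varphi(w)/\operatorname{rank}_\Z R$. It acts by $F$-endomorphisms on
\[ A_0 = \Z[\mu_w] \otimes_R \EE \cong \EE^a. \]
Since $\ell$ splits completely in $\Q(\mu_w)$, the subgroup $\Z[\mu_w] \otimes_R C$ of $A_0[\ell]$ contains a line $C'$ on which $\Z[\mu_w]$ acts through a homomorphism $\lambda\colon \Z[\mu_w] \to \F_\ell$. The group $\Gamma_F$ acts on $C'$ by $\theta$.

The map $\lambda$ carries $\mu_w$ isomorphically onto the $w$-torsion of $\F_\ell^\times$. So there is a character $\chi\colon \Gamma_F \to \mu_w \subset \Aut_F(A_0)$ with $\lambda \circ \chi = \theta^{-1}$. Let $A$ be the twist of $A_0$ for which the Galois action on points is multiplied by $\chi$. Then $\Gamma_F$ acts trivially on $C' \subset A[\ell]$.
\end{proof}

\subsection{Proof of Theorem \ref{DIMTHM}}
The dimension is at least $\varphi(\ell-1)$ by Theorem \ref{UPPERTHM}a). Let $D$ be one of the listed integers dividing $\ell(\ell-1)$. The field $K = \Q(\sqrt{-D})$ has discriminant $-D$ and class number one, so there is an elliptic curve $\EE_{/\Q}$ with CM by $\OO_K$.

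\medskip
\noindent
Case I: $D \mid \ell-1$. Then $K \subset \Q(\mu_D) \subset \Q(\mu_{\ell-1})$, and $\ell$ splits in $K$, say $\ell\OO_K = \mathfrak{l}\overline{\mathfrak{l}}$. Apply Lemma \ref{TWISTLEMMA} with $w = \ell-1$, $F = K$, $R = \OO_K$ and $C = \EE[\mathfrak{l}]$. We get a CM abelian variety over $K$ of dimension $\frac12\varphi(\ell-1)$ with a rational point of order $\ell$. Its Weil restriction to $\Q$ is the required example.

\medskip
\noindent
Case II: $D = \ell$. Every element of $\Gamma_\Q$ sends the endomorphism $\sqrt{-\ell}$ to $\pm\sqrt{-\ell}$. So its kernel $C$, which has order $\ell$, is stable under $\Gamma_\Q$. Apply Lemma \ref{TWISTLEMMA} with $w = \ell-1$, $F = \Q$ and $R = \Z$. \qed

\subsection{Proof of Theorem \ref{DEGTHM}}
Put $w = w(2g)$, so $w \geq 6$. We claim that $3 \mid w$. Suppose not. If $w$ is a power of $2$, then $\varphi(3w/2) = \varphi(w)$, contradicting the maximality of $w$. Otherwise $w = qw_0$, where $q > 1$ is a power of a prime $p \geq 5$ and $\gcd(w_0,3p) = 1$. There is a multiple $b$ of $3$ with $q < b \leq \frac32 \varphi(q)$: take $b = 6$ for $q = 5$ and $b = 9$ for $q = 7$, and note that $\frac32\varphi(q) \geq \frac65 q \geq q+2$ for $q \geq 10$. Then
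\[ \varphi(bw_0) \leq \frac{b}{3}\, \varphi(3w_0) = \frac{2b}{3}\, \varphi(w_0) \leq \varphi(w), \]
which again contradicts maximality. This proves the claim.

So $K = \Q(\sqrt{-3})$ lies in $\Q(\mu_w)$. Suppose that $d$ is even and $\ell = \frac12 wd+1$ is prime. Then $\ell \equiv 1 \pmod w$, and $\ell\OO_K = \mathfrak{l}\overline{\mathfrak{l}}$. Let $\EE_{/K}$ be the curve $y^2 = x^3+1$, let $\theta$ be the character of $\Gamma_K$ on $\EE[\mathfrak{l}]$, and let $F$ be the fixed field of the kernel of $\theta^w$. Then
\[ [F:\Q] \leq 2 \cdot \frac{\ell-1}{w} = d. \]
Lemma \ref{TWISTLEMMA} gives a CM abelian variety over $F$ of dimension $\frac12\varphi(w) \leq g$ with a rational point of order $\ell$. Together with Theorem \ref{UPPERTHM}b), this shows that $P(g,d) = \ell$.

Every odd prime $\ell \equiv 1 \pmod{w}$ arises in this way, and $P(g,d)$ is nondecreasing in $d$. The remaining assertions thus follow from the Prime Number Theorem for arithmetic progressions. \qed

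\section{Proof of Theorem \ref{EXPTHM}}

\subsection{Proof of Theorem \ref{EXPTHM}a)}
We first show that the costs in dimension of different torsion primes essentially add up, even when $A$ is simple. Recall that $f(m) = \varphi(m)^3/m^2$.

\begin{prop}\label{ADDPROP}
Let $A_{/\Q}$ be a CM abelian variety of dimension $g$. Let $S$ be a finite set of primes $\ell$ for which $A[\ell]$ has a trivial composition factor. Then
\[ \sum_{\ell \in S} f(\ell-1) \leq 8g. \]
\end{prop}
\begin{proof}
Each $\ell \in S$ has the same property for some $\Q$-simple isogeny factor, so we may assume that $A$ is $\Q$-simple. Use the notation of \S3.1 with $F = \Q$, so that $L = K$, and put $[K:\Q] = 2n$. The reflex fields of the simple factors of $A_{\OQ}$ are conjugates of $K$, so they lie in $M$.

\medskip
\noindent
Step 1: Let $\ell \in S$. By Lemma \ref{INDLEMMA}b), the restriction of $V_\ell A \otimes \OQ_\ell$ to the normal subgroup $\Gamma_M$ is a sum of $2n$ conjugates of $W$. So $\kappa_M(A) = 2n\, \kappa_M(W)$. This number is positive, and hence
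\begin{equation}\label{TWONEQ}
\kappa_M(A) \geq 2n.
\end{equation}

\medskip
\noindent
Step 2: Guralnick \cite{Gu00} proved that every cyclic quotient of a transitive permutation group of degree $r$ has order at most $r$. The group $\Gal(M/\Q)$ acts faithfully and transitively on the $2n$ embeddings of $K$. So the exponent $e$ of its abelianization satisfies $e \leq 2n$.

Let $G$ be the image of $\Gamma_M$ in $\prod_{\ell \in S} \F_\ell^\times$ under the cyclotomic characters. Its projection to $\F_\ell^\times$ has index $[M \cap \Q(\mu_\ell):\Q]$, a divisor of $e$. Let $H_\ell$ be the group of squares of elements of this projection, and write
\[ h_\ell = \# H_\ell, \qquad \ell - 1 = i_\ell h_\ell. \]
Then $i_\ell \mid 2e$. For $i \mid 2e$, put $S_i = \{ \ell \in S : i_\ell = i \}$. The numbers $h_\ell$ with $\ell \in S_i$ are distinct.

\medskip
\noindent
Step 3: Let $x = (x_\ell) \in G$, and let $S_i(x)$ be the set of $\ell \in S_i$ for which $x_\ell^2$ generates $H_\ell$. Apply the Chebotarev Density Theorem to the product of complex conjugation and an element of $\Gamma_M$ mapping to $x$. We get a prime $p$ as in Corollary \ref{SSCOR} with $p \equiv -x_\ell \pmod \ell$ for all $\ell \in S$. The eigenvalues of $p^{-2}\Frob_p^4$ are roots of unity, so its characteristic polynomial has the form
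\[ \prod_j \Phi_j^{a_j}, \qquad \sum_j a_j \varphi(j) = 2g. \]
For $\ell \in S_i(x)$, the element $p^{-2}$ of $\F_\ell^\times$ has order $h_\ell$. By (\ref{TWONEQ}) it is a root of this polynomial with multiplicity at least $2n$. Lemma \ref{CYCLEMMA} gives
\[ \sum_{b \geq 0} a_{h_\ell \ell^b}\, \varphi(h_\ell \ell^b) \geq 2n\, \varphi(h_\ell). \]
Sum this over $\ell \in S_i(x)$. A given $j$ equals $h_\ell \ell^b$ at most once with $b = 0$. It does so at most once with $b \geq 1$, since $\ell$ is then the largest prime factor of $j$. Therefore
\[ \sum_{\ell \in S_i(x)} \varphi(h_\ell) \leq \frac{2g}{n}. \]

\medskip
\noindent
Step 4: If $x$ is uniformly distributed in $G$, then $x_\ell^2$ is uniformly distributed in the cyclic group $H_\ell$. Averaging over $x$, we obtain
\[ \sum_{\ell \in S_i} \frac{\varphi(h_\ell)^2}{h_\ell} \leq \frac{2g}{n}. \]
Now $\varphi(ih)/(ih)$ is at most $\varphi(i)/i$ and at most $\varphi(h)/h$, so $f(ih) \leq \varphi(i) \varphi(h)^2/h$. We conclude that
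\[ \sum_{\ell \in S} f(\ell-1) \leq \frac{2g}{n} \sum_{i \mid 2e} \varphi(i) = \frac{4ge}{n} \leq 8g. \qedhere \]
\end{proof}

\noindent
For prime powers a crude estimate is enough.

\begin{lemma}\label{POWERLEMMA}
If a CM abelian variety $A_{/\Q}$ of dimension $g$ has a rational point of order $\ell^a$, then $\ell^a \leq 32\, \ell g^2$.
\end{lemma}
\begin{proof}
Let $M$ be the compositum of the Galois closures of the CM fields of the simple factors of $A_{\OQ}$. It is a Galois CM field containing all the reflex fields. The group $\Gal(M/\Q)$ acts faithfully on the embeddings of these CM fields into $\OQ$, of which there are at most $2g$.

Choose $\tau \in \Gamma_\Q$ on which the $\ell$-adic cyclotomic character takes the value $1+2\ell$, and let $\nu$ be its order in $\Gal(M/\Q)$. The $\ell$-part of $\nu$ is at most $2g$. Apply the Chebotarev Density Theorem to the product of complex conjugation and $\tau^\nu$. We get a prime $p \neq \ell$ as in Corollary \ref{SSCOR} with
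\[ p \equiv -(1+2\ell)^\nu \pmod{\ell^a}. \]

Frobenius acts semisimply on $V_\ell A$, so $p^{-1}\Frob_p^2$ has finite order $J$. Its characteristic polynomial is rational of degree $2g$. So the $\ell$-part $\ell^b$ of $J$ satisfies $\varphi(\ell^b) \leq 2g$, and thus $\ell^b \leq 4g$. Since $\Frob_p^{2J} = p^J$ fixes a point of order $\ell^a$, we have $p^J \equiv 1 \pmod{\ell^a}$. Squaring gives
\[ (1+2\ell)^{2\nu J} \equiv 1 \pmod{\ell^a}. \]
For every $y \in \Z^+$ we have $\ord_\ell((1+2\ell)^y - 1) = \ord_\ell(2\ell y)$. Hence $\ell^a \mid 4\ell\nu J$, and so $\ell^a \leq 4\ell \cdot 2g \cdot 4g$.
\end{proof}

\noindent
Now let $A_{/\Q}$ be a CM abelian variety of dimension at most $g$ with a rational point of order $N$, and let $k$ be the number of primes dividing $N$. By Proposition \ref{ADDPROP} and Lemma \ref{SUMLEMMA}, either $k \leq 1$ or $k^2 \log k \ll g$. So
\[ k \ll \sqrt{g/\log g}. \]
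By Theorem \ref{UPPERTHM}a), each prime dividing $N$ is $O(g^2)$. By Lemma \ref{POWERLEMMA}, each prime power dividing $N$ is then $O(g^4)$. It follows that
\[ \log N \ll k \log g \ll \sqrt{g \log g}, \]
which proves part a).

\subsection{Proof of Theorem \ref{EXPTHM}b)}
For $z \geq 3$, consider the product of the Jacobians $J_\ell$ of \S1.1 over the odd primes $\ell \leq z$. By the Prime Number Theorem it has dimension $(\frac14+o(1))z^2/\log z$ and a rational point of order $e^{(1+o(1))z}$. Take $z = \sqrt{g \log g}$. The dimension is then $(\frac12+o(1))g$, so
\[ \log N(g) \geq (1+o(1))\sqrt{g\log g}. \]
Since $N(g) \geq 3$ for all $g$, part b) follows. \qed

\section{Complements}

\subsection{Comparison to prior work}
The inequality (\ref{GREQ}) treats all orders $N$ at once, and for that purpose an exponential constant is unavoidable. Indeed, let $\ell_1,\dots,\ell_g$ be distinct primes congruent to $1$ modulo $3$. By \S4.2 there are CM elliptic curves $\EE_i$ with rational points of order $\ell_i$ over extensions of $\Q(\sqrt{-3})$ of degree at most $(\ell_i-1)/6$. Over the compositum, $\prod_i \EE_i$ has a rational point of order $N = \prod_i \ell_i$. The compositum has degree $d \leq 2\varphi(N)/6^g$. So any constant for which (\ref{GREQ}) holds satisfies $c(g) \geq 6^g/2$.

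For prime $N$, on the other hand, Theorems \ref{UPPERTHM}b) and \ref{DEGTHM} show that the best constant is exactly $\frac12 w(2g)$. This equals $3, 6, 9, 15$ for $g = 1,2,3,4$, and it is at most $(e^\gamma+o(1))\,g\log\log g$. The value for $g=1$ is the one found in \cite{CCS13}.

\subsection{Torsion primes in small dimension}

\begin{prop}
Let $1 \leq g \leq 21$. A prime $\ell$ is the order of a rational point on some CM abelian variety of dimension $g$ over $\Q$ if and only if $\varphi(\ell-1) \leq g$.
\end{prop}
\begin{proof}
The condition is necessary by Theorem \ref{UPPERTHM}a). The curve $y^2 = x^3+1$ accounts for $\ell = 2$, and taking products with it raises the dimension of any example. So it suffices to check that Theorem \ref{DIMTHM} applies to every odd prime with $\varphi(\ell-1) \leq 21$.

If it did not apply to $\ell$, then $\ell = 2m+1$ with $m$ prime to $2 \cdot 3 \cdot 7 \cdot 11 \cdot 19$ and $\varphi(m) \leq 21$. Thus $m \in \{1,5,13,17,25\}$. The only primes obtained in this way are $3$ and $11$, and both satisfy the hypothesis of Theorem \ref{DIMTHM}.
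\end{proof}

\noindent
The table shows the dimension in which each of these primes first appears.
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
g & 1 & 2 & 4 & 6 & 8 & 10 & 12 & 16 & 20 \\ \hline
\ell & 2,3 & 5,7 & 11,13 & 19 & 17,31 & 23 & 29,37,43 & 41,61 & 67
\end{array}
\]
For odd primes outside the scope of Theorem \ref{DIMTHM} we have not determined the least dimension. It lies between $\varphi(\ell-1)$ and $\frac{\ell-1}{2}$. The first such prime is $47$, for which the least dimension is $22$ or $23$.

\subsection{An analogue of Theorem \ref{UPPERTHM} for $\ell$-primary torsion}
Away from the ramified primes, Theorem \ref{UPPERTHM}a) extends to a bound resembling Minkowski's bound for finite subgroups of $\operatorname{GL}_n(\Q)$.

\begin{thm}\label{PRIMARYTHM}
Let $A$ be a CM abelian variety of dimension $g$ over a number field $F$ of degree $d$. Let $\ell$ be an odd prime that is unramified in the CM field of each simple factor of $A_{\OQ}$. Then
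\[ \ord_\ell \# A(F)[\tors] \leq \left\lfloor \frac{gd}{\varphi(\ell-1)} \right\rfloor. \]
\end{thm}
\begin{proof}
Weil restriction does not change the CM fields up to isomorphism, so we may assume $F = \Q$. Let $M$ be as in the proof of Lemma \ref{POWERLEMMA}. It is unramified at $\ell$, hence linearly disjoint from $\Q(\mu_{\ell^2})$. So there is a prime $p > 2g+1$ as in Corollary \ref{SSCOR} that is a primitive root modulo $\ell^2$. Let $\prod_j \Phi_j^{a_j}$ be the characteristic polynomial of $p^{-1}\Frob_p^2$.

Each $j$ with $a_j > 0$ has $\varphi(j) \leq 2g$, so it is prime to $p$. The eigenvalues of $\Frob_p$ thus have the form $\zeta\sqrt{p}$, with $\zeta$ a root of unity of order prime to $p$. Some element of $\Gamma_\Q$ fixes all such $\zeta$ and negates $\sqrt{p}$. So the multiset of eigenvalues is stable under negation, and
\[ \# A(\F_p)^2 = \# A(\F_{p^2}) = \prod_j \Phi_j(p)^{a_j}. \]
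As $p$ is a primitive root modulo $\ell^2$, we have $\ord_\ell \Phi_j(p) = 1$ if $j = (\ell-1)\ell^i$ for some $i \geq 0$, and $\ord_\ell \Phi_j(p) = 0$ otherwise. The $\ell$-primary torsion of $A(\Q)$ injects into $A(\F_p)$. Therefore
\[ 2 \ord_\ell \# A(\Q)[\tors] \leq \sum_{i \geq 0} a_{(\ell-1)\ell^i} \leq \frac{2g}{\varphi(\ell-1)}. \qedhere \]
\end{proof}

\begin{remark}\mbox{ }
\begin{enumerate}
\item[a)] Suppose that $\ell$ falls under Case I of \S4.1. Then Theorem \ref{PRIMARYTHM} is sharp for $d = 1$ and every $g$: take the product of a power of the example constructed there and a power of $\EE$.
\item[b)] We do not know whether the hypothesis on ramification can be removed from Theorem \ref{PRIMARYTHM}. Nor have we determined whether $\log N(g)/\sqrt{g\log g}$ tends to a limit.
\end{enumerate}
\end{remark}

\end{document}
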